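# First-order transitions of the Lebwohl-Lasher model on sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of the planar Lebwohl-Lasher model on random graphs has so far been drawn from the bifurcations of the paramagnetic cavity solution. We prove that, for every even Legendre order $p\ge4$, these bifurcations can be pre-empted by a first-order transition. For large $p$ this happens for every disorder angle and every supercritical degree distribution with exponential tails. To leading order, the ratio of the true critical temperature to the bifurcation temperature is then the maximal density of an unfrustrated subgraph. At fixed $p$ we derive an explicit nonlinear condition for pre-emption.

PACS: 64.70.Md, 75.10.Nr, 89.75.-k

## 1 Introduction

Whether rod-like molecules align gradually or abruptly on cooling depends on the shape of their pair potential. A standard setting for this question is the model of Lebwohl and Lasher [1]. In its planar version, two neighbouring rods at relative angle $\phi$ have energy $-JL_p(\cos\phi)$, where $L_p$ is a Legendre polynomial of even order. The potential well narrows as $p$ grows. On cubic lattices, narrow wells of a related form give first-order transitions, as was observed in [2] and proved in [3].

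Skantzos and Hatchett [4] studied this model on sparse random graphs with random preferred angles, extending the XY calculation of [5]. They derived the conditions under which a ferromagnetic or spin-glass solution bifurcates from the paramagnet. From numerical work for $p\le6$ they concluded that these are the phase boundaries, and that the transitions across them are second order.

A linear analysis cannot settle this, and the existing rigorous results do not cover the model. Those of [3,6] use reflection positivity. The Fourier criteria of [7], recently made sharp by Mun and Rosenzweig [8], concern fully connected systems. The results of [9,10] concern Potts and random-cluster models on regular graphs.

In this paper we compare the inverse temperature $\beta_c$ at which the paramagnetic phase ends with the first bifurcation point $\beta_*$. We make no replica-symmetry assumption.

* For any disorder angle and all large $p$, the transition is first order, and $\beta_*/\beta_c\to\rho>1$ as $p\to\infty$. Here $\rho$ is the maximal density of an unfrustrated subgraph (Theorem 1). On a $d$-regular graph without disorder, $\rho=d/2$.
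* At fixed $p$ and without disorder, an explicit inequality between two Fourier modes and three moments of the degrees implies $\beta_c<\beta_*$. On regular graphs we prove a partial converse with the same constant (Theorem 2).
* On Poisson graphs, first-order transitions with $\beta_c<\beta_*$ occur for every even $p\ge4$, including the orders $4$ and $6$ examined in [4] (Theorem 3).

We borrow several ideas. Our large-$p$ expansion is a constrained version of the loop series [11]. The reduction to a subgraph optimization is familiar from the infinite-state Potts model [12]. Bounding the energy by that of a tree follows [13], and our moment estimates resemble those for the Ising model in [14]. The converse in Theorem 2 combines the norm viewpoint of [9] with Beckner's inequality [15], which plays the role that the Lebedev-Milin inequality has in [8].

## 2 Model Definitions

The Hamiltonian of [4] is

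$$H=-J\sum_{(i,j)}L_p\big(\cos(\phi_i-\phi_j-\omega_{ij})\big),\tag{1}$$

where the sum runs over the $M$ edges of a graph on $N$ sites. The angles $\omega_{ij}=-\omega_{ji}=\pm\bar\omega$ carry independent fair signs. We set $J=1$ and $p=2n$.

We use the doubled angles $\theta_i=2\phi_i\in\mathbb T=\mathbb R/2\pi\mathbb Z$, and write $\gamma=2\bar\omega$ and $x_e=\theta_i-\theta_j-2\omega_{ij}$ for $e=(i,j)$. Integrals and volumes refer to the uniform probability measure. Then $H=-\sum_eV(x_e)$, with

$$V(x)=L_p\big(\cos\tfrac x2\big)=v_0+2\sum_{k=1}^nv_k\cos kx,\qquad v_k=a_{n-k}a_{n+k},\qquad a_j=4^{-j}\binom{2j}{j}.\tag{2}$$

We have $|V|\le V(0)=1$ and $\sum_kk^2v_k=p(p+1)/16$. For $|x|\le\pi$,

$$V(x)\ge1-\frac{p(p+1)}{16}x^2,\qquad |V(x)|\le\sqrt{\frac{2}{p|x|}}.\tag{3}$$

The second bound follows from Bernstein's inequality [16, Theorem 7.3.3].

The graph is drawn from the configuration model, with loops and repeated edges erased. The empirical law of the degrees $d_i$ converges to $q(d)$, with mean $\bar d$, and $N^{-1}\sum_ie^{\vartheta d_i}$ stays bounded for some $\vartheta>0$. Let $D$ have the offspring law $(j+1)q(j+1)/\bar d$, with factorial moments $\kappa=\kappa_1,\kappa_2,\kappa_3$. We assume $\kappa>1$. The Poisson graph has $\lfloor cN/2\rfloor$ edges with independent uniform endpoints. Given its degrees it is a configuration model, with $\kappa_j=c^j$.

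The *density* of a non-empty edge set $F$ is $|F|/s(F)$, where $s(F)$ counts the sites that $F$ touches. We call an edge set *$t$-sparse* if all its non-empty subsets have density at most $t$. We use three known facts, where w.h.p. means with probability tending to one.

* **(G1)** The number of cycles of any given length is bounded in probability. The neighbourhood of a random edge converges to two independent Galton-Watson trees with offspring $D$, joined at their roots [17].
* **(G2)** For some $\alpha_0>0$, w.h.p. the giant component has at least $\alpha_0N$ more edges than sites [18].
* **(G3)** For each $t>1$ there is $\alpha>0$ such that w.h.p. every edge set of density above $t$ touches at least $\alpha N$ sites [19]. In particular, the whole graph is w.h.p. $C_0$-sparse for some constant $C_0\ge1$.

An edge is *satisfied* if $x_e=0$. An edge set is *unfrustrated* if some configuration satisfies all its edges. Let $\rho_N$ be the maximal density of an unfrustrated set.

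Write $Z=\int e^{-\beta H}$, and $Z[\mathcal U]$ for the integral restricted to a set $\mathcal U$. By Azuma's inequality, deviations of order $N$ of $\log Z$ from its mean have exponentially small probability. The functions $N^{-1}\mathbb E\log Z$ are convex and uniformly Lipschitz in $\beta$. Hence every sequence of sizes has a subsequence along which, for all $p$ and $\beta$,

$$N^{-1}\log Z\to f(\beta)\ \text{ in probability},\qquad \operatorname{median}(\rho_N)\to\rho .$$

Our results hold for every such limit. For $\bar\omega=0$, the number $\rho$ is the limiting maximum subgraph density, which is determined in [19] for every $q$. Changing $o(N)$ edges does not affect $f$, so we may delete or restore short cycles freely.

## 3 Equilibrium analysis

### 3.1 The paramagnetic state

Define

$$\psi(x)=\frac{e^{\beta V(x)}}{\int e^{\beta V}}=1+2\sum_{k\ge1}\lambda_k\cos kx,\qquad Z_P=\Big(\int e^{\beta V}\Big)^M,\qquad f_P=\frac{\bar d}{2}\log\int e^{\beta V}.\tag{4}$$

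The $\lambda_k$ are non-negative by (2), and they decay faster than any power of $k$. The two bifurcation conditions of [4] are

$$\kappa\max_k\lambda_k\cos k\gamma=1,\qquad \kappa\max_k\lambda_k^2=1.\tag{5}$$

Let $\beta_*$ be the smallest $\beta$ at which one of them holds, and let

$$\beta_c=\sup\{b:\ f=f_P\text{ on }[0,b]\}.$$

The transition is *first order* if $f'(\beta_c)>f_P'(\beta_c)$, that is, if there is latent heat. Throughout, $f'$ is the right derivative, which is right-continuous by convexity.

**Lemma 1.** *Suppose that $f(\beta)>f_P(\beta)$ and that w.h.p. $Z[\mathcal U]\le e^{o(N)}Z_P$. Then $\mathcal U$ has exponentially small Gibbs weight w.h.p. If in addition its complement has volume at most $e^{-sN+o(N)}$ w.h.p., then $\beta f'(\beta)-f(\beta)\ge s$.*

*Proof.* The first claim is immediate. For $\beta'>\beta$, Hölder's inequality bounds $Z[\mathcal U^c]$ by $\operatorname{vol}(\mathcal U^c)^{1-\beta/\beta'}Z(\beta')^{\beta/\beta'}$. Hence $(\beta'-\beta)(f(\beta)+s)\le\beta(f(\beta')-f(\beta))$. Let $\beta'\downarrow\beta$. ∎

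For $\bar\omega=0$ we can also use Ginibre's inequality [20]. It applies when the logarithm of the Gibbs weight is a non-negative combination of functions $\cos(\sum_ik_i\theta_i)$ with integer $k_i$. The average of each such cosine is then non-negative, and non-decreasing in every coefficient.

Its proof also shows that $\dot\lambda_k=d\lambda_k/d\beta>0$ for $\beta>0$. Indeed, substitute $x=u+u'$ and $y=u-u'$ in

$$2\dot\lambda_k=\iint(\cos kx-\cos ky)(V(x)-V(y))\psi(x)\psi(y)$$

and expand the exponential. The result is a positive combination of squares, one of which is $(\int\sin ku\,\sin u\,\cos^{k-1}u)^2>0$.

Still for $\bar\omega=0$, let $c_k(e)\in[0,1]$ be the average of $\cos kx_e$ with the edge $e$ removed. Restoring the edge gives

$$\langle V(x_e)\rangle-\int V\psi=\frac{2\sum_k\dot\lambda_kc_k(e)}{1+2\sum_k\lambda_kc_k(e)}\ge\frac{2}{\psi(0)}\sum_k\dot\lambda_kc_k(e).\tag{6}$$

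Thus, without disorder, $f-f_P$ is non-negative and non-decreasing.

### 3.2 The loop expansion on a single instance

In this subsection and the next, $\bar\omega$ is arbitrary, $p$ is large, and constants do not depend on $p$. The limit $N\to\infty$ is always taken first.

Call the arc $|x|\le w=(\log p)^4/p$ the *well*. By (3), $|V|\le\sqrt2/(\log p)^2$ outside it. Fix a small $\epsilon>0$. Uniformly for $\beta\le(1-\epsilon)\log p$ we have $we^\beta\to0$, and therefore

$$1\le\int e^{\beta V}\to1,\qquad \sigma:=\sup_{|x|>w}|\psi-1|\to0,\qquad \int|\psi-1|\to0,\qquad f_P,\ f_P'\to0.\tag{7}$$

In particular $\max_k\lambda_k\to0$ in this range. At $\beta=(1+\epsilon)\log p$, on the other hand, (3) shows that the integral of $e^{\beta V}$ diverges inside the well and stays bounded outside. There $\lambda_1\to1$, so $\kappa\lambda_1^2>1$. It follows that $\beta_*=(1+o(1))\log p$.

Now fix $t>1$ and let $\beta\le(1-\epsilon)t^{-1}\log p$. Consider a $C_0$-sparse graph with no cycles shorter than $R=\lceil4/\epsilon\rceil$. Let $\mathcal U_t$ be the set of configurations for which the edges with $x_e$ in the well form a $t$-sparse set.

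Write $g=\psi\,1_{|x|\le w}$ and $\tilde g=\psi\,1_{|x|>w}-1$, so that $\int(g+\tilde g)=0$. We sum over the set $F_1$ of edges in the well and expand the factors $1+\tilde g$ on the other edges:

$$\frac{Z[\mathcal U_t]}{Z_P}=\sum_Fz(F),\qquad z(F)=\sum_{\substack{F_1\subseteq F\\F_1\ t\text{-sparse}}}\int\prod_{e\in F_1}g(x_e)\prod_{e\in F\setminus F_1}\tilde g(x_e).\tag{8}$$

Suppose that $F$ has a leaf, attached by the edge $e$. Adding $e$ to a subset of $F\setminus\{e\}$ adds one edge and at least one site, so it does not affect $t$-sparsity. The terms of $z(F)$ therefore pair up, with the factor $g+\tilde g$ on $e$, and integrating over the leaf gives $z(F)=0$. Only leafless sets contribute, despite the constraint.

To bound their contribution, let $\operatorname{rk}F$ be the number of edges in a spanning forest of $F$. The configurations with all of $F$ in the well have volume at most $w^{\operatorname{rk}F}$. Every component of $F$ is a tree or has at least $R$ sites. Hence a $t$-sparse set has $\operatorname{rk}F\ge(1-1/R)|F|/t$, and every set has $\operatorname{rk}F\ge|F|/(2C_0)$.

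Since $g\le e^\beta1_{|x|\le w}$ and $|\tilde g|\le1_{|x|\le w}+\sigma$,

$$|z(F)|\le\sum_{\substack{F_1\sqcup F_2\sqcup F_3=F\\F_1\ t\text{-sparse}}}e^{\beta|F_1|}\,w^{\max(\operatorname{rk}F_1,\operatorname{rk}F_2)}\,\sigma^{|F_3|}.$$

The maximum is at least $(1-1/R)\operatorname{rk}F_1+R^{-1}\operatorname{rk}F_2$. Consequently

$$|z(F)|\le\tau^{|F|},\qquad \tau=e^\beta w^{(1-\epsilon/2)/t}+w^{1/(2RC_0)}+\sigma\to0\quad(p\to\infty).\tag{9}$$

We will also need to pass from edges in the well to edges that are exactly satisfied.

**Lemma 2.** *For each $\eta>0$ there are $w_0>0$ and a finite set $\Sigma\subset\mathbb T$, depending only on $\eta$ and $\gamma$, with the following property. If some configuration has $|x_e|\le w_0$ on all of $F$, then some $\chi\in\Sigma^N$ satisfies at least $(1-\eta)|F|$ edges of $F$.*

*Proof.* Cut $\mathbb T$ into $m$ equal arcs from a uniformly random origin, and let $b_i\in\mathbb Z_m$ label the arc containing $\theta_i$. Orient each edge $(i,j)$ so that $2\omega_{ij}=\gamma$.

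If $\gamma/2\pi=a/m$ is rational, take $\chi_i=2\pi b_i/m$. An edge of $F$ then fails to be satisfied with probability at most $mw_0$.

Otherwise choose coprime $a,m$, with $m$ large and $|\gamma/2\pi-a/m|<m^{-2}$. Take $\chi_i=n_i\gamma$, where $0\le n_i<m$ and $an_i\equiv b_i \pmod m$. An edge is satisfied if $b_i-b_j\equiv a$ and $n_j\ne m-1$. For an edge of $F$ this fails with probability at most $mw_0+2/m$.

In both cases the failure probability can be made smaller than $\eta$. ∎

### 3.3 The phase boundary in the graph ensemble

We first count leafless sets. An edge set of size $m$ is a set of $2m$ half-edges that are paired among themselves. For a given set of half-edges, this happens with probability

$$\binom Mm\Big/\binom{2M}{2m}\le\binom Mm^{-1}\le(m/M)^m .$$

For $0<y\le\vartheta/2$, the number of such sets in which no site contributes exactly one half-edge is at most

$$y^{-2m}\prod_i\big[(1+y)^{d_i}-d_iy\big]\le y^{-2m}e^{CMy^2}.$$

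With $y=\frac\vartheta2\sqrt{m/M}$, we find that the expected number of leafless edge sets of size $m$ is at most $C_1^m$.

Delete the edges on cycles shorter than $R$. For large $p$ and $\beta\le(1-\epsilon)t^{-1}\log p$, equations (8) and (9) give w.h.p.

$$\Big|\frac{Z[\mathcal U_t]}{Z_P}-1\Big|\le\Xi:=\sum_{F\ne\emptyset\text{ leafless}}\tau^{|F|},\qquad \mathbb E\,\Xi\le\sum_{m\ge1}(C_1\tau)^m\le\frac1{10}.\tag{10}$$

So $Z[\mathcal U_t]/Z_P$ is bounded in probability, and it lies in $[\frac12,\frac32]$ with probability at least $\frac34$. Since $f$ is deterministic, $f\ge f_P$ in this range.

*The density $\rho$ exceeds one.* Let the giant component have $N_1$ sites, and take a rooted spanning tree of it. Remove the tree edges whose depth lies in the least populated residue class modulo an integer $L$. This removes at most $N/L$ edges and leaves pieces of depth less than $L$.

Within each piece we satisfy all tree edges by $\theta_i=n_i\gamma$, where $n_i$ is a sum of fewer than $L$ independent signs. By Chebyshev's inequality, $|n_i|\le2\sqrt L$ with probability at least $\frac34$. Now shift the $n_i$ in each piece by an independent uniform element of $\{1,\dots,K\}$, with $K=\lceil10\sqrt L\rceil$. An edge between two different pieces is then satisfied with probability at least $\frac12\cdot\frac1{2K}$.

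By (G1), only $o(N)$ non-tree edges lie within a piece. By (G2), the mean number of satisfied edges is therefore at least

$$N_1-\frac NL+\frac{\alpha_0N}{4K}-o(N).$$

For large $L$ this exceeds $N_1$ by a positive multiple of $N$. The maximal number of simultaneously satisfied edges changes by at most one when a sign is flipped, so it is concentrated. Hence $\rho>1$.

*Lower bound on $\beta_c$.* Take $t=\rho/(1-\epsilon)$. With probability at least $\frac12$, $\rho_N$ is at most its median. In that case Lemma 2, with $\eta=\epsilon/2$, shows that every configuration belongs to $\mathcal U_t$. By (10), $Z/Z_P\in[\frac12,\frac32]$ with probability at least $\frac14$. Thus $f=f_P$ for $\beta\le(1-\epsilon)^2\rho^{-1}\log p$.

*Upper bound on $\beta_c$.* With probability at least $\frac12$, $\rho_N$ is at least its median. Let $F$ attain $\rho_N$. Since $\rho>1$, (G3) gives $s(F)\ge\alpha N$. Take $\chi$ from Lemma 2.

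As a trial measure we use independent spins. They are uniform within distance $\eta/p$ of $\chi_i$ on the sites of $F$, and uniform on $\mathbb T$ elsewhere. There are three kinds of edge:

* An edge with a uniform endpoint has mean $V$ equal to $v_0>0$.
* An edge between sites of $F$ that is satisfied by $\chi$ has $V\ge1-\eta$, by (3).
* Every other edge has $x_e$ bounded away from zero, because $\Sigma$ is finite. It has $V\ge-C/\sqrt p$.

The Gibbs variational inequality now gives

$$\log Z\ge s(F)\Big[\beta(1-\eta)^2\rho_N-\log\frac{\pi p}{\eta}\Big]-\frac{C\beta M}{\sqrt p}.\tag{11}$$

Take $\beta=(1+\epsilon)\rho^{-1}\log p$ and $\eta$ small. Then $f\to\infty$ as $p\to\infty$, whereas $f_P\to0$ by (7) if $\epsilon$ is small. Hence $\beta_c\le(1+\epsilon)\rho^{-1}\log p$.

*Latent heat.* Fix $\epsilon$ with $1-2\epsilon>1/\rho$. Put $t=1+\epsilon$ and $\beta_1=(1-2\epsilon)\log p$. For large $p$ we have $\beta_c<\beta_1$, and (10) holds on $[0,\beta_1]$. Choose $\eta$ with $t(1-\eta)^2>1$.

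A configuration outside $\mathcal U_t$ has a set $F$ of edges in the well with density above $t$. Apply Lemma 2 and keep the edges of $F$ satisfied by $\chi$. Across each of them, $\theta_i-\chi_i$ changes by at most $w$.

Cut $\mathbb T$ at random into equal arcs of length between $w/\eta$ and $2w/\eta$, and group the sites by the arc containing $\theta_i-\chi_i$. For some choice of the cuts, at most a fraction $\eta$ of the kept edges join different groups. Some group then contains an edge set of density above $t(1-\eta)^2$. By (G3) it has at least $\alpha N$ sites, and at least $\delta N$ of these share the same $\chi_i$, where $\delta=\alpha/|\Sigma|$.

Thus, outside $\mathcal U_t$, some arc of length $2w/\eta$ contains $\delta N$ spins. Such configurations have volume at most $2^N(2w/\eta)^{\delta N-1}$, so Lemma 1 applies with $s=\frac34\delta\log p$.

Since $f\ge f_P$ on $[0,\beta_1]$, there are points $\beta\downarrow\beta_c$ at which $f>f_P\ge0$. At these points $f'\ge\frac34\delta$, and so $f'(\beta_c)\ge\frac34\delta$. By (7), $f_P'\le\frac14\delta$ on $[0,\beta_1]$. Convexity now gives $f>f_P$ on all of $(\beta_c,\beta_1]$. We have proved:

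**Theorem 1.** *For every degree distribution as in Section 2 and every $\bar\omega$, we have $\rho>1$ and*

$$\beta_*=(1+o(1))\log p,\qquad \beta_c=(1+o(1))\frac{\log p}{\rho}\qquad(p\to\infty).\tag{12}$$

*There is $\delta>0$ such that, for all large even $p$, the transition is first order with $f'(\beta_c)-f_P'(\beta_c)\ge\delta/2$. Immediately beyond $\beta_c$, a Gibbs sample has w.h.p. at least $\delta N$ rods aligned to within $O((\log p)^4/p)$.*

### 3.4 Nonlinear bifurcation analysis

We now fix $p$ and set $\bar\omega=0$, so that $\kappa\max_k\lambda_k=1$ at $\beta_*$. We assume that this maximum is attained at a single mode $\ell$, and write

$$\mu_k=\lambda_{k\ell},\qquad \mu'=\max_{k\ge2}\mu_k,\qquad r=\frac{\mu_2(\beta_*)}{\mu_1(\beta_*)}.$$

Multiply the Gibbs weight by $e^{h\cos\ell\theta_i}$ at each site, with $h>0$ small. On a truncated Galton-Watson tree with free boundary, the root averages $\langle\cos k\ell\theta\rangle$ increase with the depth, by Ginibre's inequality. Their limits $m_k\ge0$ are the Fourier coefficients of a random density that solves, in law, the cavity equation

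$$P(\theta)\propto\prod_{i=0}^D\Big(1+2\sum_ky_{ik}\cos k\ell\theta\Big).\tag{13}$$

Here $y_{0k}=I_k(h)/I_0(h)$, with $I_k$ the modified Bessel functions. For $i\ge1$ the sequences $(y_{ik})_k$ are independent copies of $(\mu_km_k)_k$.

Ginibre's inequality bounds $c_k(e)$ from below by its value in a finite neighbourhood of $e$. We insert this in (6), which also holds in the field, use (G1), and integrate over $\beta$. The field changes $N^{-1}\log Z$ by at most $h$, so the zero-field free energy satisfies

$$f(b)-f_P(b)\ge-h+\bar d\int_0^b\frac{d\beta}{\psi(0)}\sum_k\dot\mu_k(\mathbb Em_k)^2.\tag{14}$$

Our aim is to show that the integrand is of order one on an interval below $\beta_*$ that is much longer than $h$.

We work in a neighbourhood of $\beta_*$ in which $\mu'<\mu_1$ and both $\kappa\mu'$ and $\kappa\mu_1^2$ stay below a constant less than one. All estimates are uniform in $\beta$ and $h$. Put

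$$X_i=\sum_{k\ge1}y_{ik},\quad X_i'=\sum_{k\ge2}y_{ik},\quad Y=\sum_{i=0}^DX_i,\quad Y'=\sum_{i=0}^DX_i',\quad Q=\sum_{i<j}X_iX_j.$$

Let $X=\sum_{k\ge1}\mu_km_k$ and $X'=\sum_{k\ge2}\mu_km_k$ be the corresponding outputs of (13), and let $S=\mathbb EX$. Since $m_1\ge y_{01}\ge h/3$, we have $h=O(S)$. We suppose for now that $S$ is small.

The variables $X$ and $X_i$ are bounded by a constant $\Lambda$. We claim that

$$X\le\mu_1Y+CQ,\qquad X'\le\mu'Y'+CQ.\tag{15}$$

Indeed, the normalization in (13) is at least one, and the terms involving two or more factors have total weight at most $4Qe^{2Y}$. This proves (15) for $Y\le2\Lambda$. For $Y>2\Lambda$ we have $2Q\ge Y^2-\Lambda Y\ge2\Lambda^2$, so (15) follows from $X\le\Lambda$.

Next,

$$\mathbb EX^j=O(S^j)\quad(j\le4),\qquad \mathbb EX'^2=O(S^4).\tag{16}$$

For the first bound, take $j\ge2$ and expand $(\mu_1Y+CQ)^j$ in monomials, recalling that $D$ has finite moments. The pure powers $X_i^j$ with $i\ge1$ contribute $\kappa\mu_1^j\mathbb EX^j$. The other monomials containing such a power contribute $O(S)\mathbb EX^j$. The rest contribute $O(S^j)$, by induction on $j$. As $\kappa\mu_1^j<1$, the first two contributions are absorbed on the left.

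For the second bound, $X_0'=O(h^2)$ and (15) give $(1-\kappa\mu')\mathbb EX'=O(S^2)$. Then $\|X'\|_2\le\mu'\sqrt\kappa\,\|X'\|_2+O(S^2)$, which proves (16).

We can now expand (13). Write $\xi_i=y_{i1}$ and $\zeta_i=y_{i2}$, and let $e_j$ be the elementary symmetric polynomials in $\xi_0,\dots,\xi_D$. For $Y\le1$, and up to $O(Y^4+Y'^2)$, the product has mean $1+2e_2$ and first Fourier coefficient $e_1+\sum_{i\ne j}\xi_i\zeta_j+3e_3$. Using $e_1e_2=3e_3+\sum_{i\ne j}\xi_i\xi_j^2$, we obtain

$$\begin{aligned}
m_1&=e_1+\sum_{i\ne j}\xi_i(\zeta_j-2\xi_j^2)-3e_3+O(Y^4+Y'^2),\\
m_2&=\sum_i\zeta_i+e_2+O(Y^3+YY'),\qquad m_1^2=e_1^2+O(Y^3).
\end{aligned}$$

For $Y>1$ these formulas hold trivially.

Let $\bar\xi=\mu_1\mathbb Em_1=S+O(S^2)$. Averaging the last two formulas with (16) gives, up to $O(hS+S^3)$,

$$\mathbb E\zeta_1=\frac{\kappa_2\mu_2\,\bar\xi^2}{2(1-\kappa\mu_2)},\qquad \mathbb E\xi_1^2=\frac{\kappa_2\mu_1^2\,\bar\xi^2}{1-\kappa\mu_1^2}.$$

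The average of the first formula then becomes

$$\Big(\frac1{\mu_1}-\kappa\Big)\bar\xi=\xi_0+\mathcal C\bar\xi^3+O(hS^2+S^4),\qquad \mathcal C=\kappa_2^2\Big[\frac{\mu_2}{2(1-\kappa\mu_2)}-\frac{2\mu_1^2}{1-\kappa\mu_1^2}\Big]-\frac{\kappa_3}{2}.\tag{17}$$

At $\beta_*$, the condition $\mathcal C>0$ reads

$$\frac{r}{1-r}>\frac{4}{\kappa-1}+\frac{\kappa\kappa_3}{\kappa_2^2}.\tag{18}$$

Any positive lower bound on $S$ gives one on the integrand of (14). This is because $\sum_k\mu_k$ converges uniformly and every $\dot\mu_k$ is positive.

Just above $\beta_*$, equation (17) forces $\kappa-1/\mu_1\le CS^2$ whenever $S$ is small. So $S$ is bounded below independently of $h$, and letting $h\to0$ in (14) gives $\beta_c\le\beta_*$.

Now assume (18). There are constants $\delta_1,\delta_2,\delta_3>0$ such that, near $\beta_*$, the bound $S\le\delta_1$ implies

$$\frac1{\mu_1}-\kappa\ge\frac{h}{4\bar\xi}+\delta_2\bar\xi^2\ge\delta_3h^{2/3}.$$

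The left side is $O(|\beta_*-\beta|)$. Hence $S>\delta_1$ on an interval $[\beta_*-\delta_4h^{2/3},\beta_*]$, and (14) gives

$$f(\beta_*)-f_P(\beta_*)\ge\delta_5h^{2/3}-h,$$

with $\delta_4,\delta_5>0$. This is positive for small $h$. By continuity, $\beta_c<\beta_*$.

For a converse, consider the $d$-regular graph with $d\ge3$. Beckner's form of the sharp Hardy-Littlewood-Sobolev inequality on the circle [15] states that

$$\|\Phi\|_d^2\le\sum_{k\in\mathbb Z}\Gamma_{|k|}|\hat\Phi_k|^2,\qquad \Gamma_k=\prod_{j=0}^{k-1}\frac{(j+1)d-1}{jd+1}.\tag{19}$$

Let $\Phi$ be the centred Gaussian field on $\mathbb T$ with covariance $\psi$. We keep loops and repeated edges. Wick's theorem and (19) give

$$(2M-1)!!\,\frac{\mathbb EZ}{Z_P}=\mathbb E\Big(\int\Phi^d\Big)^N\le\mathbb E\Big(\sum_{k\in\mathbb Z}\Gamma_{|k|}\lambda_{|k|}G_k^2\Big)^M,$$

where $\lambda_0=1$ and the $G_k$ are independent standard Gaussians.

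Suppose that $\Gamma_k\lambda_k\le1$ for all $k$. The cumulants of the last sum are then at most those of a chi-square variable with $u=\sum_k\Gamma_{|k|}\lambda_{|k|}<\infty$ degrees of freedom. Its $M$-th moment is therefore at most $u(u+2)\cdots(u+2M-2)$. This exceeds $(2M-1)!!$ by a polynomial factor only, so $f\le f_P$. Recalling that the $\lambda_k$ increase with $\beta$, we have proved:

**Theorem 2.** *Let $\bar\omega=0$, and suppose that a single mode bifurcates at $\beta_*$. Then $\beta_c\le\beta_*$, and the inequality is strict whenever (18) holds. On a $d$-regular graph, $\beta_c=\beta_*$ if $\Gamma_k\lambda_k(\beta_*)\le1$ for all $k$.*

For the two ensembles considered in [4], condition (18) becomes

$$r>\frac{d+1}{2d-1}\quad(d\text{-regular}),\qquad r>\frac{c+3}{2c+2}\quad(\text{Poisson}).\tag{20}$$

Both thresholds tend to the fully connected value $\frac12$ of [8]. The regular one equals $\Gamma_1/\Gamma_2$, and the ratios $\Gamma_k/\Gamma_{k+1}$ increase with $k$. So when $\ell=1$ and $\lambda_k\le\lambda_1r^{k-1}$ at $\beta_*$, condition (20) is necessary as well as sufficient for pre-emption on regular graphs.

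For $p=2$ the $\lambda_k$ are ratios $I_k/I_0$. Turán's inequality $I_{k-1}I_{k+1}\le I_k^2$ gives $\lambda_k(\beta_*)\le(d-1)^{-k}\le1/\Gamma_k$. In this case the bifurcation point of [4] is exact.

### 3.5 First-order transitions on Poisson graphs

Here we again keep loops and repeated edges. Let $\nu$ be the empirical law of the spins, $\hat\nu_k$ its Fourier coefficients, and $\mathcal D(\nu)$ the relative entropy of a law $\nu$ with respect to the uniform one.

**Lemma 3.** *Suppose that $t_k:=c\lambda_k\max(\cos k\gamma,0)\le1-\epsilon$ for all $k$, and let $\mathcal U=\{c\sum_{k\ge1}\lambda_k|\hat\nu_k|\le\epsilon/2\}$. Then $\mathbb EZ[\mathcal U]\le e^{o(N)}Z_P$.*

*Proof.* Averaging over the edges and their signs gives

$$\frac{\mathbb EZ[\mathcal U]}{Z_P}=\int_{\mathcal U}\Big(1+2\sum_k\lambda_k\cos k\gamma\,|\hat\nu_k|^2\Big)^M\le\int_{\mathcal U}e^{N\sum_kt_k|\hat\nu_k|^2}.$$

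By Sanov's theorem and Varadhan's upper bound, it suffices to prove $\mathcal D(\nu)\ge\sum_kt_k|\hat\nu_k|^2$ for all laws obeying the closed constraint that defines $\mathcal U$.

For such a law, $g(\theta)=2\sum_kt_k\int\cos k(\theta-\theta')\,d\nu(\theta')$ has mean zero and satisfies $|g|\le\epsilon$. Hence

$$\mathcal D(\nu)\ge\int g\,d\nu-\log\int e^g\ge\int g\,d\nu-\frac{e^\epsilon}{2}\int g^2=\sum_k(2-e^\epsilon t_k)\,t_k|\hat\nu_k|^2.$$

Finally, $e^\epsilon t_k\le e^\epsilon(1-\epsilon)\le1$. ∎

For small $\beta$ the set $\mathcal U$ contains every configuration, so $f\le f_P$. In both cases below we also have $f\ge f_P$, and hence $\beta_c>0$.

*Without disorder.* Let $\bar\omega=0$ and suppose that $\beta_c<\beta_1<\beta_*$. On $(\beta_c,\beta_1]$ we have $f>f_P$. By Lemmas 1 and 3, the Gibbs measure concentrates outside $\mathcal U$, with a fixed $\epsilon$. There $\sum_k\dot\lambda_k|\hat\nu_k|^2$ is bounded below, uniformly in $\beta$.

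The endpoints of an edge are independent of the other edges. So $\mathbb Ec_k(e)=\mathbb E\langle|\hat\nu_k|^2\rangle$, evaluated in the graph with $M-1$ edges. Integrating (6) gives $f(\beta)-f_P(\beta)\ge\delta(\beta-\beta_c)$ on this interval, for some $\delta>0$. Thus $\beta_c<\beta_*$ implies a first-order transition.

Let us show that (20) is met for $p=4$, where $V=(9+20\cos x+35\cos2x)/64$. Put $U_j=\sin((j+1)x)/\sin x$. Then $2\cos x=U_1$ and $2\cos2x=U_2-1$. Products of the $U_j$ are non-negative combinations of the $U_j$, and $U_1^j$ contains $U_j$. Therefore $\psi=\sum_jb_jU_j$ with every $b_j>0$, and

$$\lambda_j-\lambda_{j+2}=2\int\psi(x)\sin x\,\sin(j+1)x=b_j>0.$$

Only the modes $1$ and $2$ can be maximal.

For small $\beta$ we have $\lambda_2>\lambda_1$, since $v_2>v_1$. For large $\beta$, Laplace's method gives $(1-\lambda_2)/(1-\lambda_1)\to4$. So there is a largest $\beta^\dagger$ at which $\lambda_1=\lambda_2$. Put $c^\dagger=1/\lambda_1(\beta^\dagger)>1$. For $1<c<c^\dagger$ the single bifurcating mode is $\ell=1$, and $r\to1$ as $c\uparrow c^\dagger$. Since $(c^\dagger+3)/(2c^\dagger+2)<1$, condition (20) holds on an interval to the left of $c^\dagger$.

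*Large connectivity.* Now allow any $\bar\omega$. Put $W_k=v_k\cos k\gamma$ for $1\le k\le n$, and $W=\max_kW_k$. Suppose that $W>0$ and that some density $\nu$ satisfies

$$\mathcal D(\nu)<\frac1W\sum_kW_k|\hat\nu_k|^2.\tag{21}$$

Choose $b<1/W$ so that (21) remains true with $b$ in place of $1/W$, and let $\beta_1=b/c$. Uniformly on $[0,\beta_1]$ and in $k$, we have $c\lambda_k=c\beta v_k+O(1/c)$, with $v_k=0$ for $k>n$. Also $c\sum_k\lambda_k=c(\psi(0)-1)/2=O(1)$.

For large $c$ it follows that $\beta_1<\beta_*$, and that Lemma 3 applies on $[0,\beta_1]$ with $\epsilon$ independent of $c$. The product trial measure built from $\nu$ gives

$$f(\beta_1)-f_P(\beta_1)\ge b\sum_kW_k|\hat\nu_k|^2-\mathcal D(\nu)-O(1/c)>0,$$

so $\beta_c<\beta_1$.

We next check that $f\ge f_P$ on $[0,\beta_1]$. Let $\mathcal A$ be the set of configurations with $\sum_k\lambda_k|\hat\nu_k|^2\le N^{-1/2}$. Its volume tends to one, so $\mathbb EZ[\mathcal A]=e^{O(\sqrt N)}Z_P$. For two replicas, set $q_{kl}=N^{-1}\sum_je^{\mathrm ik\theta_j+\mathrm il\theta_j'}$. Averaging over the edges gives

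$$\mathbb E\big(Z[\mathcal A]^2\big)\le e^{O(\sqrt N)}Z_P^2\iint\exp\Big(M\sum_{k,l\ne0}\lambda_{|k|}\lambda_{|l|}|q_{kl}|^2\Big).$$

The coefficients in the exponent sum to $O(N/c)$. Each $q_{kl}$ is an average of independent centred variables of modulus one. By Jensen's and Hoeffding's inequalities, the integral is bounded for large $c$. The Paley-Zygmund inequality then gives $Z\ge e^{-O(\sqrt N)}Z_P$ with probability at least $e^{-O(\sqrt N)}$. Concentration of $\log Z$ yields $f\ge f_P$.

By Pinsker's inequality, $|\hat\nu_k|\le\sqrt{2\mathcal D(\nu)}$. Sanov's theorem therefore bounds the volume of $\mathcal U^c$ by $e^{-sN+o(N)}$, with $s>0$ independent of $c$. Lemma 1, applied at points $\beta\downarrow\beta_c$ where $f>f_P$, gives $\beta_cf'(\beta_c)-f(\beta_c)\ge s$. On the paramagnetic branch, $\beta f_P'-f_P=O(1/c)$. So (21) implies a first-order transition for all large $c$.

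We verify (21) in two cases. First let $n\ge2$ and $\gamma=\pi/(2n+1)$. For $1\le k<n$, equation (2) gives

$$\frac{v_{k+1}}{v_k}-1=\frac{2k+1}{(n+k+1)(2n-2k-1)}.$$

On the other hand, $\sin y\ge2y/\pi$ on $[0,\pi/2]$ and $|\sin my|\le m|\sin y|$ give

$$\frac{\cos k\gamma}{\cos(k+1)\gamma}-1=\frac{2\sin\frac{(2k+1)\gamma}{2}\,\sin\frac\gamma2}{\sin\frac{(2n-2k-1)\gamma}{2}}\ge\frac{2k+1}{(n+\frac12)(2n-2k-1)}.$$

Hence the $W_k$ decrease, and $W=W_1$. Moreover $W_2/W_1>\frac12$. For $n\ge3$ this ratio exceeds $\cos(2\pi/7)$, and for $n=2$ it equals $7\cos(2\pi/5)/(4\cos(\pi/5))>0.66$.

The Poisson kernel, with $\hat\nu_k=y^k$, has $\mathcal D(\nu)=-\log(1-y^2)=y^2+\frac12y^4+O(y^6)$. It therefore satisfies (21) for small $y$.

Second, let $\gamma=0$, so that $W=v_n=a_p$. Put

$$A=\sum_{k\ge1}\frac{v_k}{a_p}=\frac{1-a_n^2}{2a_p},\qquad B=\sum_{k\ge1}\frac{k^2v_k}{a_p}=\frac{p(p+1)}{16a_p}.$$

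Take $\nu\propto e^{-Bx^2}$ on $(-\pi,\pi]$. Since $\hat\nu_k^2\ge2\hat\nu_k-1\ge1-k^2\int x^2d\nu$, the right side of (21) exceeds the left by at least

$$A-\tfrac12\log(4\pi B)+\log\operatorname{erf}(\pi\sqrt B).$$

For $p=22$ we have $a_{11}=0.168188\ldots$ and $a_{22}=0.119604\ldots$. These give $A>4.062$ and $\frac12\log(4\pi B)<4.055$. Since $B>264$, the last term exceeds $-10^{-6}$, and the total is positive.

When $p$ increases by two, $1/a_p$ is multiplied by $1+y$ with $y\ge1/(p+1)$. Then $A$ grows by at least $4y$, while $\frac12\log B$ grows by at most $y/2+2/p<4y$. So (21) holds for all even $p\ge22$. We have proved:

**Theorem 3.** *On the Poisson graph of mean degree $c$, the paramagnetic phase ends in a first-order transition, at some $\beta_c<\beta_*$, in each of the following cases.*

1. *$\bar\omega=0$, a single mode bifurcates, and $r>(c+3)/(2c+2)$. For $p=4$ this holds on a non-empty open interval of $c$.*
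2. *$p\ge4$ is even, $\bar\omega=\pi/(2p+2)$, and $c$ is sufficiently large.*
3. *$p\ge22$ is even, $\bar\omega=0$, and $c$ is sufficiently large.*

## 4 Discussion

We have shown that the bifurcation conditions of [4] do not in general give the phase boundary of the Lebwohl-Lasher model on random graphs. Two mechanisms are responsible. The first is a strong second harmonic of the bifurcating mode, as measured by (18). For $p=4$ on Poisson graphs without disorder, it forces a first-order segment next to the point where the bifurcating mode changes. The second is the alignment of a dense unfrustrated subgraph, which for large $p$ occurs while all the $\lambda_k$ are still small. The resulting boundary (12) is set by an optimization problem on the graph. For $\bar\omega=\pi/2$, for example, $\rho$ is the maximal density of a bipartite subgraph.

These results do not conflict with the individual simulations in [4], but they show that the conclusion drawn there for $p\le6$ does not hold for all connectivities and disorder angles.

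Several questions remain open. Theorem 1 gives no explicit threshold in $p$, and for general $\bar\omega$ we have not shown that $\rho$ is independent of the subsequence. Under (18) we proved pre-emption for all the degree distributions considered, but latent heat only for Poisson graphs. We have not treated the dynamics, or the second transition inside the ordered phase reported in [4] for $p=6$.
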